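\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\lb}{\overline{\mathcal{L}}}
\newcommand{\ob}{\overline{\mathcal{O}}}
\newcommand{\eb}{\overline{\mathcal{E}}}
\newcommand{\nb}{\overline{\mathcal{N}}}
\newcommand{\mb}{\overline{M}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\hhat}{\widehat h^0}
\newcommand{\Hhat}{\widehat H^0}
\newcommand{\volhat}{\widehat{\mathrm{vol}}}
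\newcommand{\norm}{\|\cdot\|}

\begin{document}
\title[Effective bound on arithmetic surfaces]{An elementary proof of the effective bound of linear series on arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the bounds of Yuan and Zhang \cite{YZ1} for the number of
small sections of a hermitian line bundle on an arithmetic surface.

Their main theorem compares this number with the arithmetic volume. We prove it
by counting products of sections. The only geometric input is the Riemann--Roch
theorem on the generic fiber, and the error term improves from order $d\log d$
to order $d$. One further short argument gives their bounds for nef and for
special line bundles. No result of \cite{YZ1} is used. We quote its statements
from the arXiv version of January 2012.

Fix a number field $K$, and write $\kappa=[K:\QQ]$. Fix also a regular
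two-dimensional scheme $X$, projective and flat over $O_K$, whose generic fiber
$X_K$ is a geometrically connected curve of genus $g$. Degrees and $h^i$ on
$X_K$ are taken over $K$, and tensor products of line bundles are written as
sums.

\subsection{Bound for arbitrary line bundles}

Let $\lb=(\CL,\norm)$ be a \emph{hermitian line bundle} on $X$. Its metric is
only assumed to be continuous and invariant under complex conjugation. The
\emph{effective sections} form the finite set
$$
\Hhat(\lb)=\{s\in H^0(X,\CL):\|s\|_{\sup}\le 1\}.
$$
Put
$$
\hhat(\lb)=\log\#\Hhat(\lb),\qquad
\volhat(\lb)=\limsup_{n\to\infty}\frac{2}{n^2}\,\hhat(n\lb).
$$
In all the statements, $d^\circ=\deg(\CL_K)$, and $m$ is the dimension of the
$K$-span of $\Hhat(\lb)$ in $H^0(X_K,\CL_K)$. The number $m$ is called $r'$ in
\cite{YZ1}.

\begin{thma}
Let $\lb$ be a hermitian line bundle on $X$ with $m\ge2$.
\begin{itemize}
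\item[(1)] If $g>0$, then
$$
\hhat(\lb)\le \frac12\,\volhat(\lb)+\kappa m\log4.
$$
\item[(2)] If $g=0$, then
$$
\hhat(\lb)\le \Big(\frac12+\frac1{2(m-1)}\Big)\volhat(\lb)+\kappa m\log4.
$$
\end{itemize}
\end{thma}

This contains \cite[Theorem A]{YZ1}. Indeed, set $d=\kappa d^\circ$ and
$r=\kappa(d^\circ+1)$. The error terms there are $4d\log(3d)$ in (1) and
$4r\log(3r)$ in (2), while $\kappa m\le d$ in (1) and $\kappa m\le r$ in (2).
The coefficient there in (2) is $\frac12+\frac1{m-1}$.

\subsection{Bound for nef line bundles}

We call $\lb$ \emph{nef} if its curvature current is semipositive and
$\widehat\deg(\lb|_Y)\ge0$ for every integral closed subscheme $Y\subset X$ of
dimension one.

\begin{thmb}
Let $\lb$ be a nef hermitian line bundle on $X$ with $d^\circ>0$.
\begin{itemize}
\item[(1)] If $g>0$ and $d^\circ>1$, then
$$
\hhat(\lb)\le \frac12\,\lb^2+\kappa m\log4.
$$
\item[(2)] If $g=0$, then
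$$
\hhat(\lb)\le \Big(\frac12+\frac1{2d^\circ}\Big)\lb^2+\kappa m\log4.
$$
\end{itemize}
\end{thmb}

In the same way, this contains \cite[Theorem B]{YZ1}, where the coefficient in
(2) is $\frac12+\frac1{d^\circ}$.

Yuan and Zhang begin with the nef case. They rescale the metric until the
absolute minimum of the height is zero, show that a horizontal fixed part
appears, remove it, and iterate. The accumulated error is controlled by
Minkowski's second theorem and a lattice point estimate of Gillet--Soul\'e. They
then reach Theorem A through one more decomposition and the arithmetic
Hilbert--Samuel formula for nef line bundles.

Our proof of Theorem A needs none of these steps, and no arithmetic intersection
number occurs in it. Our proof of Theorem B retains their construction of a
metric on a moving part, but needs neither the absolute minimum nor the
iteration.

Bounds in every dimension were later found by Chen \cite{Ch} and by Yuan and
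Zhang \cite{YZ2}. Those general bounds do not specialize to Theorem A(1). The
error term of Chen involves the asymptotic maximal slope of $\lb$, and the
coefficient in \cite[Theorem 1.3]{YZ2} exceeds $\frac12$ on a surface. We share
with \cite{Ch} the idea of comparing the successive minima of $\lb$ with those
of its multiples.

\subsection{Bound for special line bundles}

A line bundle on $X_K$ is \emph{special} when its $h^0$ and $h^1$ are both
nonzero. We say that $X_K$ is hyperelliptic if $X_{\overline K}$ is.

\begin{thmc}
Assume $g>1$. Let $\lb$ be a nef hermitian line bundle on $X$ such that $\CL_K$
is special and $d^\circ>1$. Then
$$
\hhat(\lb)\le\Big(\frac14+\frac1{2(d^\circ-\eta)}\Big)\lb^2+\kappa m\log4.
$$
Here $\eta=1$ if $X_K$ is hyperelliptic and $d^\circ$ is odd, and $\eta=0$
otherwise.
\end{thmc}

Since $\frac1{2(d^\circ-1)}\le\frac1{d^\circ}$, this contains
\cite[Theorem C]{YZ1}. Faltings \cite{Fa} proved that the Arakelov canonical
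bundle $\overline\omega_X$ is nef when $X$ is semistable of genus $g>1$. The
following is therefore a particular case.

\begin{thmd}
If $X$ is semistable and $g>1$, then
$$
\hhat(\overline\omega_X)\le\frac{g}{4(g-1)}\,\overline\omega_X^2+\kappa g\log4.
$$
\end{thmd}

We claim no novelty for the coefficients in Theorems C and D; to our
recollection, the journal version of \cite{YZ1} already sharpens the
hyperelliptic case. We do not repeat the application of Theorem D to the
Faltings height \cite[Corollary E]{YZ1}.

\subsection{Classical inequalities of Gieseker and Xiao}

Our argument is organized around a sum
$$
\sum_i (d_i+d_{i+1})(\mu_i-\mu_{i+1}),
$$
where the $\mu_i$ are weights on a flag of linear series on a curve and the
$d_i$ are the degrees of their moving parts. Such sums are classical.

Mumford \cite{Mu} and Gieseker \cite{Gi} use them to prove the stability of
projective curves. Gieseker filters the sections of a high power of the line
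bundle by products taken from two consecutive steps of the flag; see \cite{Mr}
for an account. The proof of Theorem \ref{volume} adapts this filtration. Xiao
\cite[Lemma 2]{Xi} bounds a self-intersection number on a fibered surface from
below by the same sum, and Theorem \ref{nef} is the arithmetic form of his
lemma. Soul\'e \cite{So1, So2} takes successive minima as weights in order to
study the height of an embedded curve.

What we add is that Gieseker's filtration bounds the arithmetic volume directly,
with no positivity assumption, and that this bound together with a lattice count
of Henk \cite{He} is enough for Theorem A.

\subsection{Idea of proof}

Consider Theorem A(1). Choose effective sections $s_1,\dots,s_m$, each as short
as possible outside the $K$-span of the previous ones. Let
$\mu_i=-\log\|s_i\|_{\sup}$, and let $d_i$ be the degree of the moving part of
$\langle s_1,\dots,s_i\rangle$ on $X_K$. Put $\mu_{m+1}=0$ and $d_{m+1}=d_m$.
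The whole proof is
\begin{align*}
\hhat(\lb)-\kappa m\log4
&\le\kappa\sum_{i=1}^m\mu_i\\
&\le\frac\kappa2\sum_{i=1}^m(d_i+d_{i+1})(\mu_i-\mu_{i+1})
\ \le\ \frac12\,\volhat(\lb).
\end{align*}
The first inequality holds because the effective sections are distinct modulo a
suitable sublattice. The second holds because $d_i+d_{i+1}\ge2i$ in positive
genus. For the third, we select independent sections among the monomials of
degree $n$ in the $s_i$, multiplied by finitely many fixed sections, and count
their integer combinations.

The lattice counts are in \S\ref{modules}. In \S\ref{key} we prove the third
inequality and its counterpart for $\lb^2$. Theorems A and B are deduced in
\S\ref{AB}, and Theorem C in \S\ref{C}. A reader interested only in Theorem A
can omit \S\ref{nefproof} and \S\ref{C}.

\section{Two counts on normed modules}\label{modules}

Let $M$ be a finitely generated torsion-free $O_K$-module, and let $\norm$ be a
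norm on $M\otimes_\ZZ\RR$. For $\mb=(M,\norm)$, write
$$
\Hhat(\mb)=\{x\in M:\|x\|\le1\},\qquad \hhat(\mb)=\log\#\Hhat(\mb).
$$
Let $m$ be the dimension of the $K$-span of $\Hhat(\mb)$. Start with $M_0=0$.
For $i=1,\dots,m$, choose $s_i$ of least norm in $M\setminus M_{i-1}$, and set
$$
M_i=M\cap(Ks_1+\dots+Ks_i),\qquad \mu_i=-\log\|s_i\|.
$$
Then $\mu_1\ge\dots\ge\mu_m\ge0$ and $\Hhat(\mb)\subset M_m$. We call
$s_1,\dots,s_m$ a \emph{minimal sequence} of $\mb$.

The proof of the upper bound is Henk's \cite{He}, applied to a flag over $K$.

\begin{prop}\label{upper}
One has
$$
\hhat(\mb)\le\kappa\sum_{i=1}^m\mu_i+\kappa m\log4.
$$
\end{prop}

\begin{proof}
The group $M_i/M_{i-1}$ is free of rank $\kappa$ over $\ZZ$, so
$M_i=M_{i-1}\oplus N_i$ for a subgroup $N_i\simeq\ZZ^\kappa$. Let $q_i$ be the
power of $2$ with $2e^{\mu_i}<q_i\le4e^{\mu_i}$. Then $q_i$ divides $q_j$ for
$j\le i$. Put
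$$
\Lambda=q_1N_1\oplus\dots\oplus q_mN_m\subset M_m.
$$
Take $0\ne x\in\Lambda$, and let $i$ be the index of its last nonzero component.
Then $x/q_i\in M_i\setminus M_{i-1}$, and hence $\|x\|\ge q_ie^{-\mu_i}>2$.
Thus $\Hhat(\mb)$ injects into $M_m/\Lambda$, a group of order
$\prod_i q_i^\kappa\le\prod_i(4e^{\mu_i})^\kappa$.
\end{proof}

In the other direction, the following familiar estimate suffices.

\begin{prop}\label{lower}
If $x_1,\dots,x_N\in M$ are linearly independent over $\QQ$, with $N\ge1$, then
$$
\hhat(\mb)\ge-\sum_{i=1}^N\log\|x_i\|-N\log N.
$$
\end{prop}

\begin{proof}
The sums $\sum a_ix_i$ with integers $0\le a_i\le 1/(N\|x_i\|)$ are distinct and
have norm at most $1$. There are at least $1/(N\|x_i\|)$ choices for $a_i$.
\end{proof}

\section{The key inequalities}\label{key}

\subsection{Notations and statements}

Let $\lb$ be a hermitian line bundle on $X$, and write $L=\CL_K$. By a
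\emph{chain} we mean a sequence $S_1\subseteq\dots\subseteq S_k$ of subsets of
$\Hhat(\lb)\setminus\{0\}$ in which $S_1$ has exactly one element. Let $B_j$ be
the base divisor of $S_j$ on $X_K$, so that $S_j$ generates the subsheaf
$L-B_j$ of $L$. Put
$$
\delta_j=\deg(L-B_j),\qquad t_j=\min_{s\in S_j}\big(-\log\|s\|_{\sup}\big)\ge0.
$$
Then $B_1\ge\dots\ge B_k$ and $0=\delta_1\le\dots\le\delta_k\le d^\circ$. The
\emph{weight} of the chain is
$$
w=\sum_{j=1}^{k-1}(\delta_{j+1}-\delta_j)(t_j+t_{j+1}).
$$

\begin{theorem}\label{volume}
For every chain, $\volhat(\lb)\ge\kappa w$.
\end{theorem}

\begin{theorem}\label{nef}
If $\lb$ is nef, then $\lb^2\ge\kappa w+\kappa(d^\circ-\delta_k)t_k$ for every
chain.
\end{theorem}

We first put the theorems in the form in which they will be applied. Assume
$m\ge1$. Take a minimal sequence $s_1,\dots,s_m$ of
$(H^0(X,\CL),\norm_{\sup})$, with its numbers $\mu_i$, and put $\mu_{m+1}=0$.
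Let $L_i\subset L$ be the line bundle generated by $s_1,\dots,s_i$, and let
$d_i=\deg L_i$. Thus
$$
h^0(L_i)\ge i,\qquad 0=d_1\le\dots\le d_m\le d^\circ.
$$
We treat two cases together:
\begin{itemize}
\item In the \emph{volume case}, put $\nu=\volhat(\lb)/\kappa$ and $d_{m+1}=d_m$.
\item In the \emph{nef case}, assume that $\lb$ is nef, and put
$\nu=\lb^2/\kappa$ and $d_{m+1}=d^\circ$.
\end{itemize}

\begin{coro}
In both cases,
\begin{align}
\nu&\ge\sum_{i=1}^m(d_i+d_{i+1})(\mu_i-\mu_{i+1}),\label{full}\\
\nu&\ge d_m(\mu_1+\mu_m).\label{two}
\end{align}
In the nef case one also has
\begin{equation}\label{one}
\nu\ge d^\circ\mu_1.
\end{equation}
\end{coro}

\begin{proof}
The chain $S_i=\{s_1,\dots,s_i\}$, $1\le i\le m$, gives
$$
\nu\ge\sum_{i=1}^m(d_{i+1}-d_i)(\mu_i+\mu_{i+1}).
$$
This sum differs from the one in \eqref{full} by
$2\sum_{i=1}^m(d_{i+1}\mu_{i+1}-d_i\mu_i)$, which vanishes since
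$d_1=\mu_{m+1}=0$. The chain $\{s_1\}\subseteq\{s_1,\dots,s_m\}$ gives
\eqref{two}, and the chain $\{s_1\}$ gives \eqref{one}.
\end{proof}

\subsection{Inequality for the volume}

\begin{proof}[Proof of Theorem \ref{volume}]
We may assume $\delta_k>0$, as otherwise $w=0$. Put $l=2g+1$. Fix a $\ZZ$-basis
$U$ of $H^0(X,l\CL)$, and a constant $c$ with $\|u\|_{\sup}\le e^c$ for all
$u\in U$. For $1\le j<k$, regard $E_j=B_j-B_{j+1}$ as a finite subscheme of
$X_K$. Since $\deg(lL-E_j)\ge 2gd^\circ>2g-2$, we have $h^1(lL-E_j)=0$. Hence
\begin{equation}\label{span}
\text{the image of $U$ spans $H^0(E_j,lL|_{E_j})$ over $\QQ$.}
\end{equation}

Let $n\ge1$. For $1\le j<k$ and $0\le a\le n$, define
$$
D_{j,a}=(n-a)B_j+aB_{j+1},\qquad
F_{j,a}=H^0\big(X_K,(n+l)L-D_{j,a}\big).
$$
Since $D_{j,a-1}=D_{j,a}+E_j$, these subspaces of $H^0(X_K,(n+l)L)$ form a
filtration
$$
F_{1,0}\subseteq F_{1,1}\subseteq\dots\subseteq F_{1,n}=F_{2,0}\subseteq
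F_{2,1}\subseteq\dots\subseteq F_{k-1,n}.
$$

Fix $j$ and $a\ge1$. The restriction map
$$
\rho:F_{j,a}\longrightarrow
H^0\big(E_j,\ lL|_{E_j}\otimes(nL-D_{j,a})|_{E_j}\big)
$$
has kernel $F_{j,a-1}$, and its target has dimension
$\kappa(\delta_{j+1}-\delta_j)$ over $\QQ$. Let $v$ run through the products of
$n-a$ elements of $S_j$ and $a$ elements of $S_{j+1}$, with repetitions allowed.
These products generate the line bundle
$$
nL-D_{j,a}=(n-a)(L-B_j)+a(L-B_{j+1}).
$$
As $E_j$ is affine, every element of the target of $\rho$ is a sum
$\sum_v p_v\otimes v$ with $p_v\in H^0(E_j,lL|_{E_j})$. By \eqref{span}, the
elements $\rho(uv)$ with $u\in U$ therefore span the target over $\QQ$. So we
can select $\kappa(\delta_{j+1}-\delta_j)$ products $uv$ whose classes form a
$\QQ$-basis of $F_{j,a}/F_{j,a-1}$. Each lies in $H^0(X,(n+l)\CL)$ and satisfies
$$
-\log\|uv\|_{\sup}\ge(n-a)t_j+at_{j+1}-c.
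$$

Make this selection for all $1\le j<k$ and $1\le a\le n$. We obtain
$N=\kappa\delta_kn$ sections. They are linearly independent over $\QQ$, because
they lift bases of the successive quotients of a filtration. Proposition
\ref{lower} gives
\begin{align*}
\hhat((n+l)\lb)
&\ge\kappa\sum_{j=1}^{k-1}(\delta_{j+1}-\delta_j)
\sum_{a=1}^n\big((n-a)t_j+at_{j+1}\big)\\
&\qquad -cN-N\log N\\
&=\frac12\,\kappa w\,n^2+O(n\log n).
\end{align*}
Divide by $(n+l)^2/2$ and let $n\to\infty$.
\end{proof}

\subsection{Inequality for the self-intersection}\label{nefproof}

For $t\in\RR$, write $\lb(t)=(\CL,e^{-t}\norm)$. The arithmetic intersection
pairing is symmetric and bilinear on differences of hermitian line bundles with
continuous semipositive metrics. If $\nb$ has such a metric, $\eb$ is such a
difference, and $z$ is a nonzero section of $\CE$, then
$$
\nb\cdot\eb=\widehat\deg\big(\nb|_{\mathrm{div}(z)}\big)
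-\int_{X(\CC)}\log\|z\|\,c_1(\nb).
$$
See \cite{CT, Mo2} for this standard formula in the case of continuous metrics.
It shows that $\nb\cdot\eb\ge0$ if $\nb$ is nef and $\eb$ has a nonzero
effective section. It also shows that $\ob(t)\cdot\eb=\kappa t\deg(\CE_K)$, where
$\ob$ is the trivial hermitian line bundle.

The metrics below are defined as in \cite[\S3.3, Step 2]{YZ1}, and the final
summation is Xiao's.

\begin{proof}[Proof of Theorem \ref{nef}]
For $1\le j\le k$, let $Z_j$ be the largest effective divisor on $X$ with
$Z_j\le\mathrm{div}(s)$ for all $s\in S_j$. It is Cartier since $X$ is regular.
Set
$$
\CL_j=\CL(-Z_j),\qquad
\varphi_j(x)=\max_{s\in S_j}\frac{\|s(x)\|}{\|s\|_{\sup}},\qquad
\norm_j=\frac{\norm}{\varphi_j}.
$$
Let $\tau$ be a local holomorphic frame of $\CL_j$ on $X(\CC)$, and write
$s=f_s\tau$ for $s\in S_j$. The functions $f_s$ have no common zero, and away
from $Z_j(\CC)$ we have
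$$
-\log\|\tau\|_j=\log\max_{s\in S_j}\frac{|f_s|}{\|s\|_{\sup}}.
$$
The right-hand side is continuous and subharmonic on the whole domain of $\tau$.
Thus $\norm_j$ extends to a continuous semipositive metric, and it defines a
hermitian line bundle $\lb_j$ of degree $\delta_j$ on $X_K$.

Every $s\in S_j$ satisfies $\|s\|_j\le\|s\|_{\sup}\le e^{-t_j}$, so it is an
effective section of $\lb_j(-t_j)$. By the choice of $Z_j$, these sections do
not all vanish along any one prime divisor of $X$. Hence $\lb_j(-t_j)$ is nef.
This remains true for $j=k+1$ if we put
$$
\lb_{k+1}=\lb,\qquad\varphi_{k+1}=1,\qquad t_{k+1}=0,\qquad\delta_{k+1}=d^\circ.
$$

For $1\le j\le k$, the inclusion $\CL_j\subset\CL_{j+1}$ is a nonzero section of
$\eb_j=\lb_{j+1}-\lb_j$ of norm $\varphi_j/\varphi_{j+1}\le1$. So $\eb_j$ has
nonnegative intersection with $\lb_j(-t_j)$ and with $\lb_{j+1}(-t_{j+1})$.
Therefore
$$
\lb_{j+1}^2-\lb_j^2=(\lb_j+\lb_{j+1})\cdot\eb_j
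\ge\kappa(t_j+t_{j+1})(\delta_{j+1}-\delta_j).
$$
The single element of $S_1$ trivializes $\CL_1$ and has constant norm, so
$\lb_1\simeq\ob(t_1)$ and $\lb_1^2=0$. Now sum over $j=1,\dots,k$.
\end{proof}

\section{Proof of Theorems A and B}\label{AB}

If $m=0$, then $\hhat(\lb)=0$. Theorems B and C then say only that $\lb^2\ge0$
for nef $\lb$, which is due to S. Zhang \cite{Zh}; see also
\cite[Proposition 2.3]{Mo1}. From now on $m\ge1$.

We use the volume case for Theorem A, and the nef case for Theorems B and C. By
Proposition \ref{upper}, it is enough to bound $\sum\mu_i$ by the asserted
multiple of $\nu$.

\subsection{Case of positive genus}

We have $d_i\ge i$ for $2\le i\le m$. Indeed, subtracting $i-2$ points from
$L_i$ over $\overline K$ leaves a line bundle with two independent sections. Its
degree is at least $2$, since $X_{\overline K}$ has no map of degree one to
$\mathbb P^1$.

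Also $d_2\ge2$ when $m=1$. This can occur only in Theorem B(1), where then
$d_2=d^\circ>1$. It follows that $d_i+d_{i+1}\ge2i$ for all $1\le i\le m$. By
\eqref{full},
$$
\nu\ge2\sum_{i=1}^m i(\mu_i-\mu_{i+1})=2\sum_{i=1}^m\mu_i.
$$
This proves part (1) of both theorems.

\subsection{Case of genus zero}

The next lemma holds in any genus, and will serve again for Theorem C.

\begin{lemma}\label{linear}
Let $b>0$ be such that $d_i\ge b(i-1)$ for $1\le i\le m$.
\begin{itemize}
\item[(1)] In either case, if $m\ge2$, then
$$
\sum_{i=1}^m\mu_i\le\Big(\frac1{2b}+\frac1{2d_m}\Big)\nu.
$$
\item[(2)] In the nef case, if $d^\circ\ge bm$, then
$$
\sum_{i=1}^m\mu_i\le\Big(\frac1{2b}+\frac1{2d^\circ}\Big)\nu.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $d_i+d_{i+1}\ge b(2i-1)$ for $i<m$, and
$$
\sum_{i=1}^m(2i-1)(\mu_i-\mu_{i+1})=2\sum_{i=1}^m\mu_i-\mu_1.
$$
For (1), use $d_m+d_{m+1}\ge b(2m-2)$. Then \eqref{full} gives
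$2\sum\mu_i\le\nu/b+\mu_1+\mu_m$, and we apply \eqref{two}.
For (2), use $d_m+d_{m+1}\ge b(2m-1)$. Then \eqref{full} gives
$2\sum\mu_i\le\nu/b+\mu_1$, and we apply \eqref{one}.
\end{proof}

Since $d_i\ge h^0(L_i)-1\ge i-1$, the lemma applies with $b=1$. Theorem A(2)
follows from part (1) and $d_m\ge m-1$. Theorem B(2) follows from part (2) if
$d^\circ\ge m$. Otherwise $d_m=d^\circ=m-1>0$, and it follows from part (1).

\section{Proof of Theorem C}\label{C}

We use the following result; see \cite[Theorem IV.5.4]{Ha}.

\begin{theorem}[Clifford]
A special line bundle $P$ on $X_{\overline K}$ satisfies
$\deg P\ge2h^0(P)-2$. If equality holds and $0<\deg P<2g-2$, then
$X_{\overline K}$ is hyperelliptic.
\end{theorem}

Each $L_i$ is special, because $h^0(L_i)\ge i$ and $h^1(L_i)\ge h^1(L)>0$. Hence
$d_i\ge2(i-1)$, and Lemma \ref{linear} applies with $b=2$. If $d^\circ\ge2m$,
its part (2) proves the theorem.

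Otherwise
$$
2m-2\le d_m\le d^\circ\le2m-1,
$$
and $m\ge2$ since $d^\circ>1$. By part (1) of the lemma, it is enough to check
that $d_m\ge d^\circ-\eta$. This is clear if $d_m=d^\circ$. If not, then
$d_m=2m-2$ and $d^\circ=2m-1$ is odd. The bundle $L_m$ attains equality in
Clifford's theorem, and $0<d_m<d^\circ\le2g-2$. So $X_K$ is hyperelliptic,
$\eta=1$, and $d_m=d^\circ-\eta$. This proves Theorem C.

Theorem D is the case $\lb=\overline\omega_X$, in which $d^\circ=2g-2$, $\eta=0$
and $m\le g$.

\end{document}
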